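\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}_0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newenvironment{pf}[1]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Complete asymptotic expansions of solutions\\ of nonlinear fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a solution of
$$
\partial_tu+(-\Delta)^{\frac\theta2}u=\lambda|u|^{p-1}u\quad\mbox{in}\quad\R^N\times(0,\infty),
\qquad 0<\theta<2,\quad p>1+\theta/N,
$$
which decays at the linear rate and has bounded initial data in $L^1(\R^N,(1+|x|)^K\,dx)$.
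Ishige, Kawakami and Michihisa expanded $u$ with relative error $o(t^{-K/\theta})$ when $K<K_*:=p(N+\theta)-N$.
We remove this restriction for all such solutions.
For nonnegative solutions we obtain, for every $K$, an expansion consisting only of self-similar terms multiplied by powers of $\log t$.
At the order $K_*$ we find a term of a new kind, a fractional derivative of the fundamental solution, and compute its coefficient.
For $\lambda\ne0$, self-similar expansions of every order exist for all sign-changing solutions if and only if $p$ is an odd integer.
\end{abstract}

\section{Introduction}

We study the large time behavior of solutions of the Cauchy problem
\begin{equation}\label{P}
\partial_tu+(-\Delta)^{\frac\theta2}u=F(u):=\lambda|u|^{p-1}u\quad\mbox{in}\quad\R^N\times(0,\infty),
\qquad u(\cdot,0)=\varphi.
\end{equation}
Throughout, $N\ge1$, $0<\theta<2$, $\lambda\in\R$ and $p>1+\theta/N$.
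The initial function is bounded and belongs to $L_K:=L^1(\R^N,(1+|x|)^K\,dx)$ for some $K\ge0$.
Let $G_\theta(\cdot,t)$ be the kernel with Fourier transform $e^{-t|\xi|^\theta}$, where $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and put
$$
S(t)\varphi:=G_\theta(t)*\varphi,\qquad (\cD f)(t):=\int_0^tS(t-s)f(s)\,ds.
$$
A solution of \eqref{P} is a continuous function on $\R^N\times(0,\infty)$ with $u=S(t)\varphi+\cD F(u)$.
We consider solutions such that
\begin{equation}\label{decay}
\sup_{t>0}\,(1+t)^{\frac N\theta}\|u(t)\|_\infty<\infty.
\end{equation}
Small data give such solutions, whereas for $\lambda>0$ and $p\le1+\theta/N$ there is no positive global solution \cite{Su}.
Under \eqref{decay} the mass $M(t):=\int u(x,t)\,dx$ has a limit $M_\infty$, and $u$ behaves like $M_\infty G_\theta$ (see \cite{IKK}).
The problem is to continue this expansion until the remainder $R$ satisfies
\begin{equation}\label{rem}
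\lim_{t\to\infty}t^{\frac N\theta(1-\frac1q)+\frac{K-\ell}\theta}\,\big\||x|^\ell R(t)\big\|_q=0.
\end{equation}

For $\theta=2$, expansions of any order were constructed by iteration in \cite{IIK,IK12}.
Their terms are not self-similar. Self-similar expansions of low order are given in \cite{KO}, and \cite{GW} develops a related approach through similarity variables.

For $\theta<2$ the slow decay of $G_\theta$ is an obstacle, because $S(t)$ does not preserve $L_K$ if $K\ge\theta$.
Ishige, Kawakami and Michihisa \cite[Theorem~1.1]{IKM} overcame it for the linear equation.
They showed that, for every $K$, the function $S(t)\varphi$ is a combination of the self-similar functions $\partial_x^\alpha G_\theta$, $|\alpha|\le K$, up to a remainder satisfying \eqref{rem} for $\ell=0$ and for $q=1$, $\ell\le K$.
For the nonlinear problem they reached this accuracy by iteration \cite[Theorems~4.1 and 4.2]{IKM}, provided that
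\begin{equation}\label{Kstar}
K<K_*:=p(N+\theta)-N.
\end{equation}
This is the condition for $G_\theta(t)^p\in L_K$.
Ishige and Kawakami \cite{IK24} later simplified the profiles and obtained weighted $L^q$ estimates.
Their nonlinear result \cite[Theorem~1.2]{IK24} still bounds $K$ in terms of $N$, $p$ and $\theta$, and it assumes pointwise decay of $\varphi$.
Self-similar and logarithmic correction terms for related equations appear in \cite{Y,YS}, and expansions as $|x|\to\infty$ in \cite{BK}.

The present paper has three aims:
\begin{itemize}
\item[(i)] to extend the self-similar expansion of \cite[Theorem~1.1]{IKM} to problem \eqref{P} for every $K$, and to decide when this is possible for all solutions (Theorems~\ref{T1} and \ref{T4});
\item[(ii)] to remove \eqref{Kstar} from the iterative expansion, with no further assumption on the solution (Theorem~\ref{T2});
\item[(iii)] to find out what happens at the order $K_*$ (Theorem~\ref{T3}).
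\end{itemize}

The following notation is used throughout. Let $\N:=\{0,1,2,\dots\}$ and
$$
\kappa:=N(p-1)-\theta>0,\qquad \nu:=(p-1)(N+\theta)>\theta,
$$
so that $K_*=\theta+\nu=\kappa+(p+1)\theta$. The sets
$$
\Lambda_0:=\N+\theta\N+\kappa\N,\qquad \Lambda_1:=\N+\theta\N+\nu\N,\qquad
\Lambda:=\Lambda_0\cup(K_*+\Lambda_0+\Lambda_1)
$$
are locally finite and closed under addition, and $\theta+\Lambda_1\subset\Lambda$.

A smooth function on $\R^N\setminus\{0\}$ is \emph{log-homogeneous} of degree $d$ if it is a polynomial in $\log|y|$ whose coefficients are homogeneous of degree $d$.
Asymptotic expansions in such functions, at infinity or at the origin, are always required to be differentiable term by term to any order.
Let $\cA$ be the algebra of real functions in $C^\infty(\R^N)$ having an expansion at infinity
$$
c+\sum_{\mu\in\Lambda_1\setminus\{0\}}h_\mu,\qquad c\in\R,\quad h_\mu\mbox{ log-homogeneous of degree }-\mu,
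$$
and let $\cA_0$ be the ideal defined by $c=0$.
Our class of profiles is $\cP:=\langle y\rangle^{-N-\theta}\cA$, where $\langle y\rangle:=(1+|y|^2)^{1/2}$.
We write $G:=G_\theta(\cdot,1)$ and
$$
r=r(t):=(1+t)^{\frac1\theta},\qquad \rho=\rho(x,t):=r(t)+|x|,\qquad [\Phi]_r(x):=r^{-N}\Phi(x/r).
$$
For $k\ge0$ let $\cB_k$ be the algebra of bounded measurable functions $a$ on $(0,\infty)$ such that
$$
a(t)=\sum_{\gamma\in\Lambda,\ \gamma\le k}r^{-\gamma}q_\gamma(\log r)+o(r^{-k})\quad\mbox{as}\quad t\to\infty
$$
for some polynomials $q_\gamma$. Finally, set
$$
\|f\|_{k,t}:=\|\rho(\cdot,t)^kf\|_1+t^{\frac N\theta}\|\rho(\cdot,t)^kf\|_\infty,
$$
the second term being omitted for $t=0$.
Let $X_k$ consist of the functions $f=f(x,t)$ for which $\|f(t)\|_{k,t}$ is bounded on $(0,\infty)$ and tends to $0$ as $t\to\infty$.
Every $R\in X_K$ satisfies \eqref{rem} for all $1\le q\le\infty$ and $0\le\ell\le K$.

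Our main result is the following.

\begin{theorem}\label{T1}
Let $K\ge0$ and $\varphi\in L^\infty\cap L_K$, and let $u$ be a solution of \eqref{P} satisfying \eqref{decay}.
Put $\cM(t):=\int_0^tM(s)\,ds$. Assume one of the following:
\begin{itemize}
\item[{\rm (A)}] $\inf_{t>0}|\cM(t)|/t>0$, which holds whenever $\varphi\ge0$ and $\varphi\not\equiv0$;
\item[{\rm (B)}] $p$ is an odd integer;
\item[{\rm (C)}] $M_\infty\ne0$ and $K<K_*+\min\{1,\theta\}$.
\end{itemize}
Then the following assertions hold.
\begin{itemize}
\item[{\rm (a)}] There are unique profiles $\Phi_{\gamma,j}\in\cP$, only finitely many of them nonzero, such that
$$
R(x,t):=u(x,t)-\sum_{\gamma\in\Lambda,\ \gamma\le K}\ \sum_{j\in\N}
t^{-\frac{N+\gamma}\theta}(\log t)^j\,\Phi_{\gamma,j}(t^{-\frac1\theta}x)
$$
satisfies \eqref{rem} for $1\le q\le\infty$ and $0\le\ell\le K$ with $\ell<\theta+N(1-1/q)$.
\item[{\rm (b)}] There are finitely many $a_i\in\cB_K$ and $\Phi_i\in\cP$ such that
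$u-\sum_ia_i(t)[\Phi_i]_r\in X_K$.
This remainder satisfies \eqref{rem} for all $1\le q\le\infty$ and $0\le\ell\le K$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) For nonnegative solutions there is no restriction on $K$ or on $p>1+\theta/N$, although $F$ is in general not smooth at $0$.
\newline
(ii) If $\lambda=0$, we may take $p$ odd. By uniqueness, (a) is then the expansion of $S(t)\varphi$ in \cite[Theorem~1.1]{IKM}.
\newline
(iii) Logarithms do occur, and the power of $t$ in \eqref{rem} cannot be improved. See Remark~\ref{R4}.
\end{remark}

The second theorem applies to every solution satisfying \eqref{decay}. As in \cite{IK24}, let
$$
g_{\alpha,m}(x,t):=\frac{(-1)^{|\alpha|+m}}{\alpha!\,m!}(\partial_t^m\partial_x^\alpha G_\theta)(x,t+1),
\qquad \alpha\in\N^N,\ m\in\N,
$$
and
$$
c_{\alpha,m}[\varphi,f](t):=\int x^\alpha\varphi\,dx+\int_0^t(1+s)^m\int x^\alpha f(x,s)\,dx\,ds.
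$$

\begin{theorem}\label{T2}
Let $K\ge0$ and $\varphi\in L^\infty\cap L_K$, and let $u$ be a solution of \eqref{P} satisfying \eqref{decay}.
Fix an integer $n>K/\kappa$. Put $U_0:=0$ and
$$
U_j:=\cD F(U_{j-1})+\sum_{|\alpha|+\theta m\le jK/n}c_{\alpha,m}[\varphi,F(u)-F(U_{j-1})]\,g_{\alpha,m},
\qquad j=1,\dots,n.
$$
Then all the coefficients are well defined and converge as $t\to\infty$, and $u-U_n\in X_K$.
\end{theorem}

The exponents in $\Lambda_0$ come from derivatives of $G_\theta$ and from the scaling of $F$.
The remaining exponents in $\Lambda$ are created by the tail $|x|^{-p(N+\theta)}$ of $F(u)$, and we next show that they cannot all be omitted. Set
$$
c(\mu):=\pi^{\frac N2}2^{-\mu}\,\Gamma\Big(-\frac\mu2\Big)\Big/\Gamma\Big(\frac{N+\mu}2\Big),
\qquad \mu>0,\quad \mu\notin2\N.
$$

\begin{theorem}\label{T3}
Assume $K_*\notin\Lambda_0$. Let $\varphi\in L^\infty\cap L_{K_*}$, and let $u$ be a solution of \eqref{P} satisfying \eqref{decay} and $M_\infty\ne0$.
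Then there are $d\in\R$ and polynomials $q_\gamma$ such that
\begin{equation}\label{fp}
\int_0^tF(\cM(s))\,ds=d+\sum_{\gamma\in\Lambda_0,\ \gamma<K_*}t^{\frac{K_*-\gamma}\theta}q_\gamma(\log t)+o(1)
\quad\mbox{as}\quad t\to\infty,
\end{equation}
and the profiles of order $K_*$ in Theorem~{\rm\ref{T1}} are
$$
\Phi_{K_*,0}=\frac{c(K_*)}{|c(\theta)|^p}\,d\,(-\Delta)^{\frac{K_*}2}G,\qquad \Phi_{K_*,j}=0\quad(j\ge1).
$$
If $\lambda\ne0$, $\varphi\ge0$ and $N(p-1)>(p+2)\theta$, then $d>0$.
\end{theorem}

For example, if $\lambda\neq0$, $N=3$, $\theta=1$ and $p>5/2$ is irrational, this term is present for every positive solution in Theorem~\ref{T3}.
The last theorem shows that Theorem~\ref{T1} is false if none of (A), (B), (C) is assumed, whatever exponents and profiles are allowed.

\begin{theorem}\label{T4}
Assume that $\lambda\ne0$ and that $p$ is not an odd integer, and let $K_0:=\kappa+2p+2N+7$.
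There is a solution $u$ of \eqref{P} satisfying \eqref{decay}, with $\varphi$ in the Schwartz class, such that
\begin{equation}\label{fail}
\limsup_{t\to\infty}\,t^{\frac{K_0}\theta}\,{\rm dist}_{L^1}\big(t^{\frac N\theta}u(t^{\frac1\theta}\,\cdot\,,t),V\big)=\infty
\end{equation}
for every finite dimensional subspace $V$ of $L^1(\R^N)$.
If $\theta\ne1$, the same holds for every translate $u(x+x_0,t+t_0)$ of this solution.
\end{theorem}

Thus, for $\lambda\ne0$, Theorem~\ref{T1}~(a) holds for all $K$ and all solutions exactly when $p$ is an odd integer.
The solution in Theorem~\ref{T4} has $M_\infty=0$.
We do not know whether $M_\infty\ne0$ alone gives an expansion, possibly with more exponents, beyond the range in (C).

Two ideas underlie Theorems~\ref{T1} and \ref{T2}.
First, in the iteration of \cite{IK12,IKM} the difference $F(u)-F(U_j)$ gains decay in $x$ as well as in $t$, so the weight can be raised at each step.
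Second, we expand $F(u)$ around $(1+t)^{-1}\cM(t)G_\theta(x,t+1)$ instead of $M_\infty G_\theta$.
This function describes $u$ both as $t\to\infty$ and as $|x|\to\infty$, so one Taylor expansion of $F$ serves in both limits.
(Relative errors with respect to a profile with an algebraic tail are also used for fast diffusion in \cite{DKM}.)

Section~2 contains the basic estimates and the proof of Theorem~\ref{T2}.
Section~3 treats the linear equation with self-similar inhomogeneous terms.
Theorems~\ref{T1} and \ref{T3} are proved in Section~4, and Theorem~\ref{T4} in Section~5.

\section{Proof of Theorem~\ref{T2}}

The letter $C$ stands for positive constants independent of $x$ and $t$.
We use the bounds $C^{-1}\le\langle y\rangle^{N+\theta}G(y)\le C$ and
\begin{equation}\label{ker}
|\partial_t^m\partial_x^\alpha G_\theta(x,t)|\le Ct^{-\frac{N+|\alpha|}\theta-m}
\big(1+t^{-\frac1\theta}|x|\big)^{-N-|\alpha|-\theta\max\{m,1\}}
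\end{equation}
(see \cite[Section~2]{IKM}). With $g:=g_{0,0}=[G]_r$ they give $|g_{\alpha,m}|\le Cg\le C\rho^{-N}$. Note also that
\begin{equation}\label{scal}
\|[\Phi]_r\|_{k,t}\le Cr^k\quad\mbox{if}\quad|\Phi(y)|\le C\langle y\rangle^{-N-k-\epsilon}\mbox{ for some }\epsilon>0.
\end{equation}
Let $Y_k$ be the space of functions $f$ for which $\|f(t)\|_{k,t}$ is bounded and integrable on $(0,\infty)$.

The first lemma is a variant of \cite[Theorem~1.1]{IK24}.
We include a proof, which follows the space-time Taylor expansion used there and in \cite{FM}.

\begin{lemma}\label{L21}
Let $k\ge0$, $\varphi\in L_k$, $f\in Y_k$ and $c_{\alpha,m}:=c_{\alpha,m}[\varphi,f]$. Then
$$
z:=S(t)\varphi+\cD f-\sum_{|\alpha|+\theta m\le k}c_{\alpha,m}g_{\alpha,m}\in X_k,
$$
and $\|z(t)\|_{k,t}\le C\|\varphi\|_{k,0}+C\int_0^\infty\|f(s)\|_{k,s}\,ds$ with $C=C(N,\theta,k)$.
The coefficients are Lipschitz continuous, and $c_{\alpha,m}(t)=c_{\alpha,m}(\infty)+o(r^{|\alpha|+\theta m-k})$.
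\end{lemma}
\begin{pf}{Proof}
The last sentence follows from
$$
(1+s)^m\int|x^\alpha f(x,s)|\,dx\le r(s)^{|\alpha|+\theta m-k}\|f(s)\|_{k,s}.
$$
Let $0\le s<t$, $\sigma:=1+s$, $T:=1+t$ and $n:=\lfloor k/\theta\rfloor$. We have
\begin{equation}\label{split}
G_\theta(x-y,t-s)-\sum_{|\alpha|+\theta m\le k}\sigma^my^\alpha g_{\alpha,m}(x,t)
=E(x-y)+\sum_{m=0}^n\frac{(-\sigma)^m}{m!}H_m(x,y),
\end{equation}
where
\begin{align*}
E(x)&:=G_\theta(x,T-\sigma)-\sum_{m=0}^n\frac{(-\sigma)^m}{m!}\partial_t^mG_\theta(x,T),\\
H_m(x,y)&:=\partial_t^mG_\theta(x-y,T)-\sum_{|\alpha|\le k-\theta m}\frac{(-y)^\alpha}{\alpha!}\partial_t^m\partial_x^\alpha G_\theta(x,T).
\end{align*}
If $\sigma\le T/2$ or $|x|\ge r$, Taylor's formula and \eqref{ker} give $|E|\le C\sigma^{n+1}\rho^{-N-\theta(n+1)}$.
Otherwise $|E|\le G_\theta(x,t-s)+Cr^{-N}$.
Hence $\|\rho^kE\|_1\le C(\sigma/T)^{n+1}r^k$, and $t^{N/\theta}\|\rho^kE\|_\infty$ has the same bound if $s\le t/2$.
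We combine the inequality $\rho(x,t)\le\rho(x-y,t)\rho(y,s)/r(s)$ with Young's inequality, using the $L^\infty$ norm of $h$ only when $s>t/2$. This yields
\begin{equation}\label{E}
\|E*h\|_{k,t}\le C(\sigma/T)^{n+1-\frac k\theta}\|h\|_{k,s}.
\end{equation}

Next let $j:=\lfloor k-\theta m\rfloor$ and $\epsilon:=\theta m+j+1-k>0$.
On the set $\{x:\rho\ge2|y|\}$ we have $\rho\ge\rho(y,t)/2$, and Taylor's formula gives
$\sigma^m\rho^k|H_m|\le C\rho(y,s)^{k+\epsilon}\rho^{-N-\epsilon}$.
The complementary set is empty unless $\rho(y,t)\le3|y|$, and on it
$$
\rho^k|H_m|\le C|y|^k\Big(|\partial_t^mG_\theta(x-y,T)|+\sum_{|\alpha|\le j}\rho^{|\alpha|}|\partial_t^m\partial_x^\alpha G_\theta(x,T)|\Big).
$$
The norm $\|\cdot\|_{0,t}$ of the bracket is at most $CT^{-m}$. Therefore
\begin{equation}\label{H}
\sigma^m\|H_m(\cdot,y)\|_{k,t}\le C\rho(y,s)^k\big(\rho(y,s)/\rho(y,t)\big)^\epsilon.
\end{equation}
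By \eqref{E} and \eqref{H}, the integral of \eqref{split} against $h(y)$ has norm $\|\cdot\|_{k,t}$ at most $C\|h\|_{k,s}$.
For fixed $s$ and $h$ this norm tends to $0$ as $t\to\infty$.
We take $h=\varphi$ with $s=0$, and then $h=f(s)$, and conclude by dominated convergence.
\end{pf}

We also need a standard comparison estimate.
Let $z$ be a bounded solution of $z=S(t)z_0+\cD(Vz)$, where $A:=\int_0^\infty\|V(s)\|_\infty\,ds<\infty$. Then
\begin{equation}\label{comp}
|z|\le e^AS(t)|z_0|,\qquad\mbox{and}\qquad z\ge e^{-A}S(t)z_0\quad\mbox{if }z_0\ge0.
\end{equation}
The first bound follows by iterating the equation.
For the second, multiply $z$ by $\exp\int_0^t\|V(s)\|_\infty\,ds$, which makes the potential nonnegative.

Under \eqref{decay} this applies to $u$, since $|u|^{p-1}\le Cr^{-\theta-\kappa}$.
In particular, if $\varphi\ge0$ and $\varphi\not\equiv0$, then $u>0$ and $\inf M>0$, so (A) holds.

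\begin{lemma}\label{L22}
Let $u$ and $K$ be as in Theorem~{\rm\ref{T2}}, and let $k\ge0$.
Assume $|W|\le Cg$ and $\sup_{t>0}\|u(t)-W(t)\|_{k,t}<\infty$.
Then $F(u)-F(W)\in Y_{k'}$ for all $k'\in[0,K]$ with $k'<k+\kappa$.
The assumptions hold for $W=0$ and $k=0$.
\end{lemma}
\begin{pf}{Proof}
By \eqref{comp} and Lemma~\ref{L21} applied to $S(t)|\varphi|$,
\begin{equation}\label{e0}
|u|\le Cg+e_0\quad\mbox{with}\quad0\le e_0\in X_K.
\end{equation}
This gives the last assertion.
Where $e_0\le g$ we have $|u|+|W|\le C\rho^{-N}$.
Elsewhere $|u|+|W|\le C\min\{e_0,r^{-N}\}$.
Since $N(p-1)=\theta+\kappa$, it follows that
$$
|F(u)-F(W)|\le C\rho^{-\theta-\kappa}|u-W|+Cr^{-\theta-\kappa}e_0.
$$
Thus $\|F(u)-F(W)\|_{k',t}\le Cr^{-\theta-(k+\kappa-k')}+Cr^{-\theta-\kappa}$, which is bounded and integrable.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{T2}}
Let $k_j:=jK/n$. We show by induction that $|U_j|\le Cg$ and that $\|u-U_j\|_{k_j,t}$ is bounded.
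This is true for $j=0$. Assume it for $j-1$.
Since $k_j<k_{j-1}+\kappa$, Lemma~\ref{L22} gives $f:=F(u)-F(U_{j-1})\in Y_{k_j}$.
Now $u-U_j$ is the function $z$ of Lemma~\ref{L21} with $k=k_j$.
Hence $u-U_j\in X_{k_j}$, and the coefficients in $U_j$ are bounded and convergent.
Finally, $|F(U_{j-1})|\le Cr^{-\theta-\kappa}g$ and $S(t-s)g(s)=g(t)$ imply $|U_j|\le Cg$.
\end{pf}

\section{Fractional diffusion equation with self-similar inhomogeneous terms}

We begin by describing $\cP$ on the Fourier side.
Call a function $h$ with $h(-\xi)=\overline{h(\xi)}$ \emph{admissible} if it is a homogeneous polynomial, a multiple of $|\xi|^\theta$, or log-homogeneous with degree in $\theta+(\Lambda_1\setminus\{0\})$.
The degree of an admissible function lies in $\Lambda$, and multiplication by $|\xi|^\theta$ preserves admissibility.

\begin{lemma}\label{L31}
A real function $\Phi\in L^2$ belongs to $\cP$ if and only if $\hat\Phi$ is smooth off the origin, decreases rapidly at infinity with all its derivatives, and has an expansion at the origin in admissible terms.
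The term of degree $-N-\mu$ of $\Phi$ and the term of degree $\mu$ of $\hat\Phi$, taken modulo polynomials, determine each other linearly.
For $\mu\notin2\N$, the term $|y|^{-N-\mu}$ corresponds to $c(\mu)|\xi|^\mu$.
\end{lemma}
\begin{pf}{Proof}
This is the classical correspondence between symbols and conormal singularities (see \cite[Sections~3.2, 7.1 and 18.2]{Ho}), and we recall the argument.
Let $L>0$ be a noninteger. By dyadic decomposition, the following are equivalent:
\begin{itemize}
\item $\partial^\alpha\Phi=O(\langle y\rangle^{-N-L-|\alpha|})$ for all $\alpha$;
\item $\hat\Phi$ is smooth off the origin and rapidly decreasing with its derivatives, and for some polynomial $P$ one has $\partial^\alpha(\hat\Phi-P)=O(|\xi|^{L-|\alpha|})$ near the origin for all $\alpha$.
\end{itemize}
So remainders correspond to remainders, and it suffices to consider single terms.

A function is log-homogeneous of degree $d$ exactly when a power of $y\cdot\nabla-d$ annihilates it.
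The Fourier transform turns $y\cdot\nabla+N+\mu$ into $\mu-\xi\cdot\nabla$.
Suppose that $\Phi$ is smooth and is log-homogeneous of degree $-N-\mu$ near infinity.
Then $(\xi\cdot\nabla-\mu)^n\hat\Phi$ is smooth for some $n$.
Integration along rays shows that $\hat\Phi$ is a smooth function plus a log-homogeneous function of degree $\mu$.

Conversely, let $\hat\Phi$ be a log-homogeneous function of degree $\mu$ times a cutoff function.
Then $(y\cdot\nabla+N+\mu)^n\Phi$ is a Schwartz function.
Integration along rays from infinity shows that $\Phi$ is log-homogeneous of degree $-N-\mu$ up to a rapidly decreasing function.
The constant $c(\mu)$ is that of the Fourier transform of the finite part of $|y|^{-N-\mu}$; see \cite[Chapter~II]{GS}.
\end{pf}

In particular $g_{\alpha,m}(\cdot,0)\in\cP$, and $G$ has the leading term $|c(\theta)|^{-1}|y|^{-N-\theta}$.
By Taylor's formula, $\cA$ contains all real powers of a positive element with positive limit.
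Applying this to $\langle y\rangle^{N+\theta}G$, we get
\begin{equation}\label{alg}
\cP=G\cA=\R G\oplus G\cA_0,\qquad G^{p-1}\in\cA_0,\qquad G^p\cA\subset\cP.
\end{equation}

Let $\cT_k$ be the space of finite sums $\sum a_i(t)[\Phi_i]_r$ with $a_i\in\cB_k$ and $\Phi_i\in\cP$.
Let $\cT_k^*$ consist of those sums in which, in addition, $a_i(t)=a_i(0)+O(t)$ as $t\to0$.

\begin{lemma}\label{L32}
Let $k\ge0$, $0\le k'<k+\kappa$, $\varphi\in L_{k'}$ and $f\in r^{-\theta-\kappa}\cT_k+Y_{k'}$.
Then $S(t)\varphi+\cD f\in\cT_{k'}^*+X_{k'}$.
\end{lemma}
\begin{pf}{Proof}
Since $g_{\alpha,m}(t)=r^{-|\alpha|-\theta m}[g_{\alpha,m}(0)]_r$, Lemma~\ref{L21} takes care of $\varphi$ and of the part of $f$ in $Y_{k'}$.
So let $f=r^{-\theta}a(t)[\Phi]_r$ with $a\in r^{-\kappa}\cB_k$ and $\Phi\in\cP$.
Choose $k''\in(k',k+\kappa)$ with $(k',k'']\cap\Lambda=\emptyset$. Then
\begin{equation}\label{a}
a(t)=\sum_{\gamma\in\kappa+\Lambda,\ \gamma\le k'}r^{-\gamma}q_\gamma(\log r)+O(r^{-k''}),\qquad t>0.
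\end{equation}
For admissible $h$ let $G^h\in\cP$ have the Fourier transform $h(\xi)e^{-|\xi|^\theta}$.
Let $h_1,\dots,h_n$ be the admissible terms of degree at most $k'$ in the expansion of $e^{|\xi|^\theta}\hat\Phi$.
By Lemma~\ref{L31},
\begin{equation}\label{dec}
\Phi=G^{h_1}+\dots+G^{h_n}+\Psi,\qquad\Psi\in\cP,
\end{equation}
where all terms of $\hat\Psi$ have degree greater than $k''$ and $\Psi=O(\langle y\rangle^{-N-k''})$.

\smallskip
\noindent\emph{Step 1: the terms $G^h$.}
Let $h$ have degree $\mu\le k'$.
Then $h(\eta\xi)=\eta^\mu\sum_j(\log\eta)^jh^{(j)}(\xi)$ for $\eta>0$, with finitely many admissible $h^{(j)}$.
The Fourier transform of $S(t-s)[G^h]_{r(s)}$ is $h(r(s)\xi)e^{-(1+t)|\xi|^\theta}$.
Substituting $R=r(s)$, we find
\begin{equation}\label{mode}
\begin{split}
&\cD\big(r^{-\theta}a[G^h]_r\big)=\sum_jb_j(t)\big[G^{h^{(j)}}\big]_r,\\
&b_j(t):=\theta\int_1^ra(R^\theta-1)\Big(\frac Rr\Big)^\mu\Big(\log\frac Rr\Big)^j\,\frac{dR}R.
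\end{split}
\end{equation}
A term of the sum in \eqref{a} contributes to $b_j$ the powers $r^{-\gamma}$ and $r^{-\mu}$ times polynomials in $\log r$.
For the error in \eqref{a} we write $\int_1^r=\int_1^\infty-\int_r^\infty$.
As $k''>\mu$, this gives $r^{-\mu}$ times a polynomial in $\log r$, plus $O(r^{-k''})$.
Moreover, $b_j$ is bounded, since $a=O(r^{-\kappa})$ and only $j=0$ occurs when $\mu=0$.
Also $b_j=O(t)$ as $t\to0$. Hence \eqref{mode} belongs to $\cT_{k'}^*$.

\smallskip
\noindent\emph{Step 2: the term $\Psi$.}
By \eqref{scal}, the error in \eqref{a} multiplied by $r^{-\theta}[\Psi]_r$ lies in $Y_{k'}$.
It remains to treat $f=r^{-\theta-\gamma}(\log r)^i[\Psi]_r$, where $\gamma\in\kappa+\Lambda$ and $\gamma\le k'$.
This function is defined for all $t>-1$, and we put $Z(t):=\int_{-1}^tS(t-s)f(s)\,ds$.
The integral converges on the Fourier side because $\hat\Psi=O(|\xi|^{k''})$.
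The substitution $r(s)=\eta r(t)$ gives
\begin{align*}
Z(t)&=r^{-\gamma}\sum_{j=0}^i\binom ij(\log r)^{i-j}[\Theta_j]_r,\\
\hat\Theta_j(\xi)&:=\theta\int_0^1e^{-(1-\eta^\theta)|\xi|^\theta}\hat\Psi(\eta\xi)\,\eta^{-\gamma-1}(\log\eta)^j\,d\eta.
\end{align*}

We check that $\Theta_j\in\cP$. For every $\alpha$ and $L$,
$$
\big|\partial_\xi^\alpha[\hat\Psi(\eta\xi)]\big|\le C|\xi|^{-|\alpha|}|\eta\xi|^{k''}\langle\eta\xi\rangle^{-L}.
$$
So $\hat\Theta_j$ is smooth off the origin.
It decreases rapidly with its derivatives, by the exponential factor for $\eta\le1/2$ and by the decay of $\hat\Psi$ for $\eta\ge1/2$.
Near the origin, put $\Xi:=e^{|\xi|^\theta}\hat\Psi$ and write
$$
\hat\Theta_j(\xi)=\theta e^{-|\xi|^\theta}\int_0^1\Xi(\eta\xi)\,\eta^{-\gamma-1}(\log\eta)^j\,d\eta.
$$
All terms of $\Xi$ have degree greater than $\gamma$.
The integral therefore maps each of them to an admissible term of the same degree, and it preserves the bounds on the remainders.
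Thus $\Theta_j\in\cP$ and $\Theta_j=O(\langle y\rangle^{-N-k''})$ by Lemma~\ref{L31}.

Consequently $Z\in\cT^*_{k'}$ and $Z(0)\in L_{k'}$.
Since $\cD f=Z(t)-S(t)Z(0)$, another application of Lemma~\ref{L21} completes the proof.
\end{pf}

\section{Proofs of Theorems~\ref{T1} and \ref{T3}}

In this section $u$ solves \eqref{P} with $\varphi\in L^\infty\cap L_K$ and satisfies \eqref{decay}.
We first identify the tail of $u$. Put $\beta(t):=\cM(t)/(1+t)$.

\begin{lemma}\label{L41}
If $K\ge\theta$, then $u(t)-\beta(t)g(t)\in L_\theta$ for all $t>0$.
\end{lemma}
\begin{pf}{Proof}
By \eqref{e0} and the boundedness of $u$ we have $|F(u)|\le C(g^p+e_0)$.
Since $\theta<K_*$, the function $F(u)$ cut off at a finite time lies in $Y_\theta$.
We apply Lemma~\ref{L21} with $k=\theta$.
As $g_{\alpha,0}(t)\in L_\theta$ for $\alpha\ne0$, we get $u(t)-M(t)g(t)-c_{0,1}(t)g_{0,1}(t)\in L_\theta$, where
$$
c_{0,1}(t)=M(0)+\int_0^t(1+s)M'(s)\,ds=(1+t)\big(M(t)-\beta(t)\big).
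$$
The Fourier transform of $G+g_{0,1}(0)$ is $(1+|\xi|^\theta)e^{-|\xi|^\theta}$, which has no term of degree $\theta$.
Hence $g(t)+(1+t)g_{0,1}(t)\in L_\theta$, and the lemma follows.
\end{pf}

The next lemma is the nonlinear step.

\begin{lemma}\label{L42}
Assume {\rm(A)} or {\rm(C)}. Let $0<k<k'\le K$ with $k'<k+\kappa$, and suppose $u\in\cT_k^*+X_k$. Then
\begin{equation}\label{Fu}
F(u)\in r^{-\theta-\kappa}\Big(F(b(t))[G^p]_r+\sum_i\tilde a_i(t)[\Psi_i]_r\Big)+Y_{k'},
\end{equation}
where the sum is finite, $b,F(b),\tilde a_i\in\cB_k$ and $\Psi_i\in G^p\cA_0$.
If $k\ge\theta$, then $b=\beta$.
\end{lemma}
\begin{pf}{Proof}
By \eqref{alg} we have $u-W\in X_k$, where
$$
W=[w]_r\in\cT_k^*,\qquad w=b(t)G+\sum_ia_i(t)\Phi_i,
$$
and the $\Phi_i\in G\cA_0$ are linearly independent.
If $k\ge\theta$, then $b=\beta$ by Lemma~\ref{L41}, since $\Phi_i\in L_\theta$ and $G\notin L_\theta$.
By Lemma~\ref{L22} it suffices to prove \eqref{Fu} for $F(W)=r^{-\theta-\kappa}[F(w)]_r$.

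Lemmas~\ref{L21} and \ref{L22} give $\|u(t)-M_\infty g(t)\|_1\to0$.
Hence $b(t)\to M_\infty$ and $a_i(t)\to0$.
Since $a_i\in\cB_k$ and $k>0$, we have $a_i=O(r^{-\epsilon})$ for some $\epsilon>0$.
Under both (A) and (C) we have $M_\infty\ne0$, so $F(b)\in\cB_k$ by Taylor's formula.

Let $T\ge0$ be such that $b\ne0$ and all $a_i/b$ are bounded on $(T,\infty)$. Any large $T$ has this property.
The quotients $a_i/b$, extended by zero to $(0,T]$, belong to $\cB_k$.
For $t>T$ write
$$
w=bG(1+\eta),\qquad\eta(y,t):=\sum_i\frac{a_i(t)}{b(t)}\,\frac{\Phi_i(y)}{G(y)}.
$$
As $\Phi_i/G\in\cA_0$, after decreasing $\epsilon$ we have $|\eta(x/r,t)|\le C\rho^{-\epsilon}$.
Since $\eta$ is bounded, for every $n$ we obtain
$$
\Big|F(w)-F(b)G^p\sum_{j=0}^{n-1}\binom pj\eta^j\Big|\le CG^p|\eta|^n.
$$
This is Taylor's formula where $|\eta|\le1/2$, and it is trivial elsewhere.
If $n\epsilon\ge k'$, the resulting error in $F(W)$ is at most $Cr^{-\theta-\kappa}\rho^{-k'}g$, so it lies in $Y_{k'}$.
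The terms with $j\ge1$ have the form $\sum\tilde a_i\Psi_i$ required in \eqref{Fu}.

For $t\le T$ we have $|F(w)-F(b)G^p|\le C\langle y\rangle^{-N-K_*-\delta}$ for every $\delta<\min\{1,\theta\}$, because $\min\{1,\theta\}$ is the least positive element of $\Lambda_1$.
This error is in $Y_{k'}$ if $k'<K_*+\min\{1,\theta\}$, and then the proof is finished.

Otherwise (A) holds and $k>K_*-\kappa>\theta$.
Then $b=\beta$, so $b(0)=0$ and $|b(t)|\ge C^{-1}t/(1+t)$.
We show that $W$ can be modified so that $T=0$ is allowed.
As $t\to0$, the function $u(t)-W(t)$ stays bounded in $L_k$ and tends to $\varphi-W(0)$ in $L^1$.
By Fatou's lemma, $W(0)=\sum a_i(0)\Phi_i\in L_k$.
So the expansion of $W(0)$ at infinity has no term of degree $\ge-N-k$, and ${\bf 1}_{(0,1)}(t)[W(0)]_r\in X_k$ by \eqref{scal}.
We subtract this function from $W$.
Then $b$ is unchanged and $a_i(t)=O(t)$ as $t\to0$.
Thus all $a_i/b$ are bounded on $(0,\infty)$, as required.
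\end{pf}

\begin{pf}{Proof of Theorem~\ref{T1}}
We claim that $u\in\cT_k^*+X_k$ for every $k\in[0,K]$.
For $k<\kappa$ this follows from Lemma~\ref{L22} with $W=0$ and Lemma~\ref{L32}.
Assume the claim for some $k\in(0,K)$, and let $k<k'\le K$ with $k'<k+\kappa$. Then
$$
F(u)\in r^{-\theta-\kappa}\cT_k+Y_{k'}.
$$
Under (A) or (C) this is Lemma~\ref{L42}.
Under (B) it follows from Lemma~\ref{L22}, since $F(W)=\lambda W^p\in r^{-\theta-\kappa}\cT_k$ for $W\in\cT_k$ by \eqref{alg}.
Lemma~\ref{L32} now gives the claim for $k'$.
After finitely many steps we reach $K$, which proves (b).

To deduce (a), replace each $a_i$ by its finite expansion.
This changes the sum in (b) by $o(r^{-K})g$.
Next use $r=t^{1/\theta}(1+t^{-1})^{1/\theta}$ and expand in powers of $t^{-1}$.
Since $y\cdot\nabla$ preserves $\cP$ and $\Lambda+\theta\subset\Lambda$, we obtain a sum of the form stated in (a), with a pointwise error $o(t^{-K/\theta})G_\theta(x,t)$.
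These errors satisfy \eqref{rem} when $\ell<\theta+N(1-1/q)$.
The profiles are unique because no nontrivial linear combination of the functions $t^{-\gamma/\theta}(\log t)^j$ with $\gamma\le K$ is $o(t^{-K/\theta})$.
\end{pf}

\begin{remark}\label{R4}\rm
(i) Let $\kappa=\theta=K$, $\lambda\ne0$ and $M_\infty\ne0$.
Then $M'(t)\sim c\,t^{-2}$ with $c=F(M_\infty)\|G\|_p^p\ne0$.
So the coefficient $\beta$ of $G$ satisfies $\beta(t)-M_\infty\sim-c\,t^{-1}\log t$, and $\Phi_{\theta,1}\ne0$.
\newline
(ii) Let $\lambda=0$ and $\varphi=\langle x\rangle^{-N-\mu}$ with $K<\mu<\lfloor K\rfloor+1$.
For $|\xi|=t^{-1/\theta}$ the remainder in (a) satisfies $\hat R(\xi,t)\sim c(\mu)e^{-1}t^{-\mu/\theta}$.
Hence $\|R(t)\|_1\ge C^{-1}t^{-\mu/\theta}$ for large $t$, and $\mu$ can be arbitrarily close to $K$.
\end{remark}

\begin{pf}{Proof of Theorem~\ref{T3}}
Condition (C) holds with $K=K_*$.
Take $k'=K_*$ and $k\in(K_*-\kappa,K_*)$.
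Then $k>\theta$, and \eqref{Fu} holds with $b=\beta$.
We follow the exponents through the proof of Lemma~\ref{L32}.

Since $\Lambda\cap[0,K_*)\subset\Lambda_0$, the set $\Lambda_0$ contains the exponents $\gamma$ in \eqref{a}, the degrees $\mu<K_*$ in Step~1, and the exponents $|\alpha|+\theta m$ from Lemma~\ref{L21}.
So the exponent $K_*$ can only come from a term $h$ of degree $K_*$ in \eqref{dec}.
By Lemma~\ref{L31}, the terms of $\hat\Psi_i$ of degree at most $K_*$ are polynomials.
The same holds for $\widehat{G^p}$, apart from
$$
h(\xi)=c(K_*)|c(\theta)|^{-p}|\xi|^{K_*}.
$$
Multiplication by $e^{|\xi|^\theta}$ creates no other term of degree $K_*$, since $K_*\notin\N+\theta\N$.
As $K_*-\kappa-\theta=p\theta$, the contribution \eqref{mode} of this $h$ is
$$
r^{-K_*}\int_0^t(1+s)^pF(\beta(s))\,ds\ [G^h]_r=r^{-K_*}\int_0^tF(\cM(s))\,ds\ [G^h]_r.
$$
By Step~1 the coefficient is a sum of terms with exponents in $\Lambda_0$, plus $d\,r^{-K_*}+o(r^{-K_*})$ for some $d$.
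No logarithm accompanies $r^{-K_*}$, because $h$ is homogeneous and $K_*$ is not an exponent in \eqref{a}.
Passing from $r$ to $t^{1/\theta}$ only adds elements of $\theta\N$ to the exponents.
This proves \eqref{fp} and the formula for $\Phi_{K_*,j}$.

Now let $\lambda\ne0$, $\varphi\ge0$ and $N(p-1)>(p+2)\theta$, that is, $\kappa>(p+1)\theta$.
Then $M'(t)=\lambda\|u(t)\|_p^p=O(t^{-1-\kappa/\theta})$, and for $t>0$
$$
0<\cM(t)=M_\infty t-B+\int_t^\infty(s-t)M'(s)\,ds,\qquad B:=\int_0^\infty sM'(s)\,ds.
$$
Both $B$ and the integral over $(t,\infty)$ have the sign of $\lambda$.
Extend $\cM$ by zero to $t<0$ and put $l(t):=\max\{M_\infty t-B,0\}$.
Then $\lambda(\cM^p-l^p)$ is nonnegative on $\R$ and positive for $t>0$.
It vanishes near $-\infty$ and is $O(t^{p-\kappa/\theta})$ as $t\to\infty$, so it is integrable. Therefore
$$
\int_0^tF(\cM(s))\,ds=\frac{\lambda(M_\infty t-B)^{p+1}}{(p+1)M_\infty}+\lambda\int_\R(\cM^p-l^p)\,ds+o(1).
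$$
The number $p$ is not an integer, because $K_*=\kappa+(p+1)\theta\notin\Lambda_0$.
So the expansion of the first term in powers of $t$ contains no constant, and $d=\lambda\int_\R(\cM^p-l^p)\,ds>0$.
\end{pf}

\section{Proof of Theorem~\ref{T4}}

The obstruction is a zero of $u$ which moves in similarity variables and carries the singularity of $F$ with it.

\begin{lemma}\label{L51}
Assume that $\lambda\ne0$ and that $p$ is not an odd integer.
Let $u$ solve the equation in \eqref{P} for large $t$, let $0<\mu\le1$, and put
$$
w(y,\tau):=e^{(N+\mu)\tau}u(e^\tau y,e^{\theta\tau}).
$$
Assume that $w(\tau)\to\Phi$ in $W^{1,\infty}(\R^N)$ as $\tau\to\infty$, where $\Phi\in C^1$, and that
\begin{equation}\label{move}
\Phi(y_0)=0,\qquad\nabla\Phi(y_0)\ne0,\qquad\limsup_{\tau\to\infty}e^\tau|w(y_0,\tau)|>0
\end{equation}
for some $y_0$. Then \eqref{fail} holds for every finite dimensional $V\subset L^1$.
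\end{lemma}
\begin{pf}{Proof}
Suppose not. Then ${\rm dist}_{L^1}(w(\tau),V)\le Ce^{(\mu-K_0)\tau}$ for some $V$ and all large $\tau$.
In the sense of distributions,
\begin{equation}\label{weq}
\partial_\tau w=Lw+\theta e^{-\kappa'\tau}F(w),\qquad L:=-\theta(-\Delta)^{\frac\theta2}+y\cdot\nabla+N+\mu,
\end{equation}
where $\kappa':=\kappa+(p-1)\mu$.
Let $\|\cdot\|_*$ be the norm dual to the $C^2$ norm on test functions supported in $B(y_0,1)$.
Then $\|Lf\|_*\le C\min\{\|f\|_1,\|f\|_\infty\}$, and so $\|\partial_\tau w\|_*\le C$.
Testing with a mollifier of radius $\delta\le1$ gives
$$
|w(y_0,\tau)-w(y_0,\tau')|\le C\delta+C\delta^{-N-2}|\tau-\tau'|.
$$
Thus $w(y_0,\cdot)$ is uniformly H\"older continuous with exponent $1/(N+3)$.

Replacing $u$ by $-u$ if necessary, choose $\tau_n\to\infty$ with $\epsilon_n:=w(y_0,\tau_n)\ge C^{-1}e^{-\tau_n}$.
Fix an integer $J>2\dim V$.
Since $w(y_0,\tau)\to0$, there are $\tau_{n,j}\ge\tau_n$ with $w(y_0,\tau_{n,j})=\epsilon_n/j$ for $j=1,\dots,J$.
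Put $h_n:=\epsilon_n^{N+4}$.
The H\"older bound and the convergence of $\nabla w$ give
$$
\epsilon_n^{-1}w(y_0+\epsilon_nz,\tau)\to\nabla\Phi(y_0)\cdot z+1/j,
$$
uniformly for $|\tau-\tau_{n,j}|\le h_n$ and bounded $z$.
Take $\chi\in C_c^\infty(-1,1)$ with integral $1$ and set
$$
f_{n,j}:=\int\chi(s)e^{-\kappa'h_ns}F\big(w(\tau_{n,j}+h_ns)\big)\,ds.
$$
Then, locally uniformly in $z$,
\begin{equation}\label{blow}
\epsilon_n^{-p}f_{n,j}(y_0+\epsilon_nz)\to F\big(\nabla\Phi(y_0)\cdot z+1/j\big).
\end{equation}

On the other hand, we can express $F(w)$ by \eqref{weq} and integrate by parts in $s$.
This shows that the $\|\cdot\|_*$-distance from $f_{n,j}$ to $V+LV$ is at most
$$
Ch_n^{-1}e^{(\kappa+p\mu-K_0)\tau_{n,j}}\le C\epsilon_n^{p+N+3}.
$$
As $\dim(V+LV)<J$, there are unit vectors $(c_{n,j})_j\in\R^J$ with $\|\sum_jc_{n,j}f_{n,j}\|_*\le C\epsilon_n^{p+N+3}$.
For $\zeta\in C_c^\infty(\R^N)$ we test this with $\epsilon_n^{-p-N}\zeta((y-y_0)/\epsilon_n)$, whose $C^2$ norm is $O(\epsilon_n^{-p-N-2})$.
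Passing to a subsequence and using \eqref{blow}, we get a unit vector $(c_j)$ such that $\sum_jc_jF(s+1/j)=0$ for all $s\in\R$.
This is impossible, because $F$ is smooth on $\R\setminus\{0\}$ but not at $0$.
\end{pf}

We next construct a solution with zero limiting mass whose even and odd parts are both nondegenerate.

\begin{lemma}\label{L52}
Let $\lambda\ne0$. There are a solution $u$ of \eqref{P} with Schwartz initial data satisfying \eqref{decay}, a vector $a\ne0$ and a number $b\ne0$ such that
\begin{equation}\label{par}
\begin{split}
u(x,t)+u(-x,t)&=2b\,\partial_tG_\theta(x,t)+o\big(t^{-\frac{N+\theta}\theta}\big),\\
u(x,t)-u(-x,t)&=2a\cdot\nabla G_\theta(x,t)+o\big(t^{-\frac{N+1}\theta}\big)
\end{split}
\end{equation}
as $t\to\infty$, uniformly in $x$.
\end{lemma}
\begin{pf}{Proof}
\emph{Step 1.} Let $F_1(z):=|z|^{p-1}z$. We find a Schwartz function $\varphi_0$ such that $\hat\varphi_0=0$ near the origin and
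$$
B(\varphi_0):=\int_0^\infty s\int F_1(S(s)\varphi_0)\,dx\,ds>0.
$$
For $\omega:=\cos x_1+\delta\cos2x_1$ put
$$
B_\delta:=\frac1{2\pi}\int_0^\infty s\int_0^{2\pi}F_1(S(s)\omega)\,dx_1\,ds.
$$
Then $B_0=0$. The derivative of $B_\delta$ at $\delta=0$ is a positive multiple of $\int_0^{2\pi}|\cos x|^{p-1}\cos2x\,dx$.
This integral is positive, since $|\cos x|^{p-1}$ is an increasing function of $\cos2x$.
Fix $\delta$ with $B_\delta>0$.

Let $\chi\ge0$ be a nonzero Schwartz function with $\hat\chi$ compactly supported, and let $\chi_n:=\chi(\cdot/n)$.
For large $n$ the spectrum of $\chi_n\omega$ lies in $\{1/2\le|\xi|\le3\}$, so $\|S(s)(\chi_n\omega)\|_p\le Cn^{N/p}e^{-s/C}$.
For each $s$,
$$
\|S(s)(\chi_n\omega)-\chi_nS(s)\omega\|_p\le C\int G_\theta(z,s)\|\chi_n(\cdot-z)-\chi_n\|_p\,dz=o(n^{N/p}).
$$
Hence $n^{-N}B(\chi_n\omega)\to\|\chi\|_p^pB_\delta>0$, and we take $\varphi_0=\chi_n\omega$ with $n$ large.

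\smallskip
\noindent\emph{Step 2.}
Multiplying $u$ by a positive constant rescales $\lambda$, so we may take $|\lambda|$ as small as we like.
The constants below do not depend on $\lambda$.
Let $\psi$ be an even Schwartz function with integral $1$, and let
$$
\varphi:=\varphi_0+|\lambda|^{\frac12}\partial_{x_1}\psi+\eta\psi,\qquad|\eta|\le1.
$$
For small $|\lambda|$ the Picard iteration converges in the set $\{|u|\le2S(t)|\varphi|\}$.
The solution satisfies $|u|\le Cg$ and $|u-S(t)\varphi|\le C|\lambda|g$.
Thus $M_\infty=\eta+O(\lambda)$.
By \eqref{comp}, applied to the difference of two solutions, $M_\infty$ is continuous in $\eta$.
We choose $\eta=O(\lambda)$ with $M_\infty=0$.

Put $z_\pm:=u(x,t)\pm u(-x,t)$ and $f_\pm:=F(u(x,t))\pm F(u(-x,t))$.
Then $z_\pm=S(t)z_\pm(0)+\cD f_\pm$.
Since $F$ is odd, $|f_\pm|\le C|\lambda|\rho^{-\theta-\kappa}|z_\pm|$.
So if $\|z_\pm\|_{k,t}\le C$ and $k'<k+\kappa$, then
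$$
\|f_\pm\|_{k',t}\le C|\lambda|r^{-\theta-(k+\kappa-k')},
$$
and Lemma~\ref{L21} applies with $k'$.
For $z_-$ and $k'<1$, all coefficients vanish by parity.
For $z_+$ and $k'<\theta$, the only one that remains is $c_{0,0}(t)=-\int_t^\infty\!\int f_+\,dx\,ds=O(r^{-k'})$, and $\|g\|_{k',t}\le Cr^{k'}$.
In both cases we obtain $\|z_\pm\|_{k',t}\le C$.
Starting from $k=0$, finitely many steps give
\begin{equation}\label{fpm}
\|f_+\|_{\theta,t}+\|f_-\|_{1,t}\le C|\lambda|r^{-\theta-\epsilon}\quad\mbox{for some }\epsilon>0.
\end{equation}
Now Lemma~\ref{L21}, with $k=\theta$ for $z_+$ and $k=1$ for $z_-$, yields \eqref{par} with
$$
a=-\int x\varphi\,dx-\frac12\int_0^\infty\!\!\int xf_-\,dx\,ds,\qquad
b=-\frac12\int_0^\infty s\int f_+\,dx\,ds.
$$
By \eqref{fpm} we have $a=|\lambda|^{1/2}e_1+O(\lambda)$.
By \eqref{fpm} and dominated convergence, $b/\lambda\to-B(\varphi_0)$ as $\lambda\to0$.
So $a\ne0$ and $b\ne0$ for small $|\lambda|$.
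\end{pf}

\begin{pf}{Proof of Theorem~\ref{T4}}
Take $u$ from Lemma~\ref{L52}. Put $\mu:=\min\{1,\theta\}$ and
$$
H:=\begin{cases}
b\,\partial_tG_\theta&\mbox{if }\theta<1,\\
a\cdot\nabla G_\theta+b\,\partial_tG_\theta&\mbox{if }\theta=1,\\
a\cdot\nabla G_\theta&\mbox{if }\theta>1.
\end{cases}
$$
Then $\|u(t)-H(t)\|_\infty=o(t^{-(N+\mu)/\theta})$.
By \eqref{comp}, applied to $u(\cdot+h,t)-u(\cdot,t)$, the gradient $\nabla u$ is bounded.
The integral equation on $(t/2,t)$ gives
$$
\|\nabla(u-H)(t)\|_\infty\le Ct^{-\frac1\theta}\|(u-H)(t/2)\|_\infty
+Ct^{-\frac\kappa\theta}\sup_{t/2\le s\le t}\|\nabla u(s)\|_\infty.
$$
Hence $Q(t):=t^{(N+\mu+1)/\theta}\|\nabla u(t)\|_\infty$ satisfies $Q(t)\le C+\frac12\sup_{[t/2,t]}Q$ for large $t$, and so $Q$ is bounded.
The same inequality then gives $\|\nabla(u-H)(t)\|_\infty=o(t^{-(N+\mu+1)/\theta})$.
In the notation of Lemma~\ref{L51}, $w(\tau)\to\Phi:=H(\cdot,1)$ in $W^{1,\infty}$.

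Every translate $u(x+x_0,t+t_0)$ has this property too.
It also satisfies \eqref{par}, since $Q$ is bounded and $\mu+1>\max\{1,\theta\}$.
So for $\theta\ne1$ it suffices to derive \eqref{move} from \eqref{par}.

\smallskip
\noindent\emph{Case $\theta>1$.}
Take $y_0=0$. Then $\Phi(0)=0$ and $\nabla\Phi(0)=\nabla^2G(0)a\ne0$.
By \eqref{par}, $w(0,\tau)\sim-(N/\theta)\,b\,G(0)e^{(1-\theta)\tau}$.
Since $\theta<2$, \eqref{move} holds.

\smallskip
\noindent\emph{Case $\theta<1$.}
The radial function $\partial_tG_\theta(\cdot,1)$ is negative at the origin and has integral zero.
So it vanishes on some sphere $|y|=R>0$. We show that this zero is simple.
Let $f$ be the density on $(0,\infty)$ with Laplace transform $e^{-s^{\theta/2}}$.
By subordination,
$$
\partial_tG_\theta(y,1)=-\frac2\theta\int_0^\infty(4\pi\sigma)^{-\frac N2}e^{-\frac{|y|^2}{4\sigma}}\,(\sigma f(\sigma))'\,d\sigma,\qquad y\ne0.
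$$
Simon \cite{Si} proved that $s\mapsto f(e^s)$ is log-concave when $\theta/2\le1/2$.
Hence $(\sigma f)'$ changes sign once, from positive to negative, at some $\sigma_0$.
Since the last integral vanishes for $|y|=R$, the radial derivative there equals
$$
\frac R\theta\int_0^\infty\Big(\frac1\sigma-\frac1{\sigma_0}\Big)(4\pi\sigma)^{-\frac N2}e^{-\frac{R^2}{4\sigma}}\,(\sigma f(\sigma))'\,d\sigma>0.
$$
Let $y_1:=Ra/|a|$. From $\theta\,\partial_tG_\theta(\cdot,1)=-NG-y\cdot\nabla G$ we get $a\cdot\nabla G(y_1)\ne0$.
By \eqref{par},
$$
w(y_1,\tau)-w(-y_1,\tau)\sim2a\cdot\nabla G(y_1)\,e^{(\theta-1)\tau}.
$$
So \eqref{move} holds at $y_1$ or at $-y_1$.

\smallskip
\noindent\emph{Case $\theta=1$.}
Here $G_\theta$ is the Poisson kernel, and $\Phi$ is a smooth positive function times $b(|y|^2-N)-(N+1)a\cdot y$.
So $\Phi$ has a zero $y_0$ with $x_0:=\nabla\Phi(y_0)\ne0$.
If \eqref{move} fails, we replace $u$ by $u(x+x_0,t)$.
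Then $w(y_0,\tau)$ is replaced by $w(y_0+e^{-\tau}x_0,\tau)=e^{-\tau}(|x_0|^2+o(1))$, and \eqref{move} holds.

\smallskip
In each case Lemma~\ref{L51} gives \eqref{fail}.
\end{pf}

\end{document}
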